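\documentclass{amsart}
\usepackage{amssymb,mathrsfs}

\def\bC{\mathbf{C}}
\def\bR{\mathbf{R}}
\def\fH{\mathfrak{H}}
\def\fE{\mathfrak{E}}
\def\fF{\mathfrak{F}}
\def\fd{\mathfrak{d}}
\def\fp{\mathfrak{p}}
\def\cA{\mathcal{A}}
\def\cD{\mathcal{D}}
\def\cE{\mathcal{E}}
\def\cK{\mathcal{K}}
\def\cL{\mathcal{L}}
\def\cN{\mathcal{N}}
\def\cW{\mathcal{W}}
\def\hb{\hbar}
\def\eps{\epsilon}
\def\om{\omega}
\def\Om{\Omega}
\def\Lam{\Lambda}
\def\la{\langle}
\def\ra{\rangle}
\newcommand{\Tr}{\operatorname{trace}}
\newcommand{\Div}{\operatorname{Div}}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\MKd}{\operatorname{dist_{MK,2}}}
\newcommand{\Hus}{\widetilde W}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Def}[Thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Quantum Benamou-Brenier Formula]{A Benamou-Brenier Formula\\ for Quantum Densities}
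\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The quantum Monge-Kantorovich cost $MK_\hb$ of Golse, Mouhot and Paul is defined by couplings, whereas the quantum Wasserstein distances of Carlen and Maas are defined by minimizing an action. We prove a Benamou-Brenier theorem which joins these two theories. Once the zero-point energy $2d\hb$ is removed from $MK_\hb^2$, the rescaled least cost of a chain of $n$ couplings converges, as $n\to\infty$, to the least kinetic energy of a solution of a quantum continuity equation. The limit defines a genuine distance, complete and geodesic, on a set containing all T\"oplitz densities of finite energy. The theorem extends to positive temperature and to couplings of overlapping systems. It then gives a description by couplings of the Carlen-Maas distance of the Bose Ornstein-Uhlenbeck semigroup. We also obtain the sharp lower bound for $MK_\hb$ in terms of Husimi transforms.
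\end{abstract}

\maketitle

\section{Introduction}\label{S-Intro}

Let $\mu_0,\mu_1$ be probability measures with finite second moments on a Euclidean space. Their quadratic Monge-Kantorovich distance can be computed in two ways. The static way is to minimize over the couplings $\pi$ of $\mu_0$ and $\mu_1$:
\be\label{Static}
\MKd(\mu_0,\mu_1)^2=\min_\pi\iint|x-y|^2\pi(dxdy)\,.
\ee
The dynamic way, due to Benamou and Brenier \cite{BB}, is to minimize a kinetic energy over the curves joining $\mu_0$ to $\mu_1$:
\be\label{Dynamic}
\min\left\{\int_0^1\!\!\int|v_t|^2d\mu_tdt\ \text{ s.t. }\ \partial_t\mu_t+\operatorname{div}(v_t\mu_t)=0\right\}.
\ee
Between these two problems lies a third one, posed on chains with the same endpoints:
\be\label{Chain}
\lim_{n\to\infty}\ \inf\ n\sum_{k=1}^n\MKd(\mu_{(k-1)/n},\mu_{k/n})^2\,.
\ee
The three quantities are equal. The equality of \eqref{Static} and \eqref{Chain} rests on the gluing of couplings. The equality of \eqref{Chain} and \eqref{Dynamic} identifies the Riemannian structure behind the cost, whose geodesics are McCann's interpolations \cite{McCann,AGS}.

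\smallskip
Let $\fH:=L^2(\bR^d)$, and let $\cD_2(\fH)$ be the set of density operators on $\fH$ whose harmonic oscillator energy is finite. Golse, Mouhot and Paul \cite{GMP} quantized \eqref{Static} by setting
$$
MK_\hb(R,S)^2:=\inf_F\Tr(F^{1/2}CF^{1/2})\,,\qquad C:=|x-y|^2-\hb^2|\nabla_x-\nabla_y|^2\,,
$$
where $F$ runs through the density operators on $\fH\otimes\fH$ with partial traces $R$ and $S$. Caglioti, Golse and Paul \cite{CGP} proved a Kantorovich duality theorem for $MK_\hb$ and, under assumptions on the potentials, an analogue of Brenier's theorem. They pointed out that their results do not yet provide a way of transporting $R$ onto $S$. Carlen and Maas \cite{CM1,CM2,CM3} quantized \eqref{Dynamic} instead. Their distances come with curves and velocity fields, but not with couplings. The lack of links between such constructions is one of the main themes of the survey \cite{Beatty}.

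The present article establishes such a link. The uncertainty principle gives $MK_\hb^2\ge 2d\hb$, so that the cost of a step in a chain must be $MK_\hb^2-2d\hb$. (This shifted cost appears in \cite{Cheaper}.) Set
$$
\cD_2^0(\fH):=\{R\in\cD_2(\fH)\text{ s.t. }MK_\hb(R,R)^2=2d\hb\}\,.
$$
This set contains the T\"oplitz densities of finite energy. Each of its elements $R$ has exactly one coupling $F_R$ with itself of cost $2d\hb$, which replaces the measure carried by the diagonal. We shall prove that, for $R_0,R_1\in\cD_2^0(\fH)$,
\be\label{QBB}
\lim_{n\to\infty}\inf\,n\sum_{k=1}^n\left(MK_\hb(R_{\frac{k-1}n},R_{\frac kn})^2-2d\hb\right)=\min\,2\hb\int_0^1\Tr(v_tF_{R_t}v_t^*)dt\,.
\ee
The minimum is taken over curves $R_t$ and $d$-tuples $v_t$ of operators such that
$$
\partial_tR_t=\sum_{k=1}^d\left([a_k^*,j_{t,k}]+[j_{t,k}^*,a_k]\right),\qquad j_t=\cA(v_tF_{R_t})\,.
$$
Here the $a_k$ are the annihilation operators, and $\cA$ is an explicit quantum channel which averages over the segment joining the two particles. In the classical setting the diagonal coupling makes this segment a point, and one finds $j=v\mu$.

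\smallskip
Our results are the following.

\noindent
(a) Formula \eqref{QBB} holds, and its left hand side is infinite unless both endpoints belong to $\cD_2^0(\fH)$ (Theorem \ref{T-BB}).

\noindent
(b) The square root of \eqref{QBB} is a genuine distance, which vanishes on the diagonal. It is complete and geodesic, optimal chains converge to its geodesics along subsequences, and the velocity of a geodesic is a limit of gradients (Theorem \ref{T-Geom}).

\noindent
(c) The Carlen-Maas distance of the Bose Ornstein-Uhlenbeck semigroup is, at every temperature, the largest continuous distance bounded by a family of coupling costs (Theorem \ref{T-CM}). At zero temperature, $(MK_\hb^2-2d\hb)^{1/2}$ belongs to this family.

\noindent
(d) With $\Hus$ denoting the Husimi transform, one has, for all $R,S\in\cD_2(\fH)$,
\be\label{Sharp}
MK_\hb(R,S)^2\ge\MKd(\Hus[R],\Hus[S])^2+2d\hb
\ee
(Theorem \ref{T-Comp}). The bound in Theorem 2.3 of \cite{GMP} has $-2d\hb$ in place of $+2d\hb$. The constant in \eqref{Sharp} is optimal, and is the same as in the upper bound of \cite{GMP} for T\"oplitz densities.

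\smallskip
Formula \eqref{QBB} is the quantum form of the equality between \eqref{Chain} and \eqref{Dynamic}. The equality between \eqref{Static} and \eqref{Chain} does not survive quantization: the shifted cost satisfies no triangle inequality on $\cD_2(\fH)$, even up to a constant factor (Section \ref{S-Examples}). On $\cD_2^0(\fH)$ we prove that the static and dynamic distances differ by $O(\sqrt{d\hb})$. We do not claim that they coincide there, and we do not address the uniqueness of geodesics.

Since quantum couplings cannot be glued, the main difficulty is to build, from a curve of finite action, a chain of couplings whose marginals match exactly. The results are stated in Section \ref{S-Results} and proved in Sections \ref{S-Comp} to \ref{S-Geom}. The properties of the kinetic energy are collected in Appendix \ref{S-App}.

\smallskip
Let us finally situate this work among the other approaches. Dynamic distances related to those of Carlen and Maas were introduced by Mittnenzweig and Mielke \cite{MM} and by Chen, Georgiou and Tannenbaum \cite{CGT}, and studied in infinite dimension by Wirth \cite{Wirth1}. The treatment of the action as a convex function of density and flux follows \cite{BB,DNS}. On the static side, De Palma and Trevisan \cite{DPT} use channels as transport plans, and Wirth \cite{Wirth2} proved the triangle inequality for their divergence. Gao, Ji and Yu \cite{GJY} showed that, in finite dimension at least $3$, no fixed cost operator yields a distance through ordinary couplings. Couplings of two noncommuting copies of an algebra go back to Biane and Voiculescu \cite{BV}. Distances between Husimi transforms originate in \cite{ZS}; see \cite{GP,Lafleche} for comparisons with the costs of Golse, Mouhot and Paul, and \cite{CH} for an axiomatic approach based on convexity and translation invariance. To our knowledge, no exact identity between $MK_\hb$ and a dynamic transport problem was known.

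\section{Main Results}\label{S-Results}

Let $a_k:=(Q_k+iP_k)/\sqrt{2\hb}$, where $Q_k,P_k$ are the position and momentum operators, and let $\cN:=a^*\cdot a$. A point $(q,p)$ of the phase space is identified with $z=(q+ip)/\sqrt{2\hb}\in\bC^d$, so that $\MKd$ is computed with the cost $2\hb|z-z'|^2$. We write
$$
D(z):=e^{z\cdot a^*-\bar z\cdot a}\,,\qquad|z\ra:=D(z)|0\ra\,,\qquad X_z:=D(z)XD(z)^*\,,
$$
where $|0\ra$ is the ground state of $\cN$. The Husimi transform of $X$ is $\Hus[X](z):=\pi^{-d}\la z|X|z\ra$, and a T\"oplitz density is an operator $\int|z\ra\la z|\mu(dz)$ with $\mu$ a probability measure.

Set $M:=(\cN+d)^{1/2}$. We denote by $\fE$ the Banach space of self-adjoint operators $X=M^{-1}YM^{-1}$ with $Y$ trace-class, normed by $\|X\|_*:=\|Y\|_1$, and by $\fE_+$ its positive cone. Thus $\cD_2(\fH)$ is the set of elements of $\fE_+$ with trace $1$.

We fix an angle $\theta\in(0,\frac\pi4]$ and an inverse temperature $\beta\in(0,+\infty]$, and set
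$$
c:=\cos\theta\,,\quad s:=\sin\theta\,,\quad\nu:=(e^\beta-1)^{-1}\,,\quad\om:=(1-e^{-\beta})^de^{-\beta\cN}\,,
$$
with $\nu=0$ and $\om=|0\ra\la0|$ if $\beta=\infty$. The case of $MK_\hb$ is $(\theta,\beta)=(\frac\pi4,\infty)$.

\subsection{Channels, fluxes and kinetic energy}

A trace-class operator $X$ on $\fH$ is determined by its characteristic function
$$
\chi_X(\xi):=e^{(\nu+\frac12)|\xi|^2}\Tr(XD(\xi))\,,
$$
normalized here so that $\chi_\om=1$. For $X$ on $\fH\otimes\fH$, the function $\chi_X(\xi,\eta)$ is defined in the same way with $D(\xi)\otimes D(\eta)$. On $\fH\otimes\fH$ we write $A:=a\otimes I$, $B:=I\otimes a$, $\cN_A:=A^*\cdot A$, $\cN_B:=B^*\cdot B$, and $\Tr_B$ for the trace on the second factor.

For $|y|\le s$, let $\Gamma_y$ be the channel (completely positive, trace preserving map) which returns the state of the mode $cA+yB+\sqrt{s^2-y^2}E$, where $E$ is a third copy of $a$ prepared in the state $\om$. Set
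$$
\iota\rho:=\rho\otimes\om\,,\qquad\Lam:=\Gamma_0\,\iota\,,\qquad\cA:=\frac1{2s}\int_{-s}^s\Gamma_ydy\,.
$$
Then
\be\label{Chi}
\chi_{\Gamma_yX}(\xi)=\chi_X(c\xi,y\xi)\,,\qquad\chi_{\Lam\rho}(\xi)=\chi_\rho(c\xi)\,.
\ee
Hence $\Lam$ is one-to-one and $\Gamma_y\iota=\cA\iota=\Lam$ for all $y$.

A \emph{flux} is a $d$-tuple of trace-class operators. The divergence of a flux $j$ on $\fH$ is $\Div j:=\sum_k([a_k^*,j_k]+[j_k^*,a_k])$. Identities involving $\Div j$ are always understood through characteristic functions, with
$$
\chi_{\Div j}(\xi):=\xi\cdot\chi_{j^*}(\xi)-\bar\xi\cdot\chi_j(\xi)\,.
$$

Let $\lambda$ be the probability measure $\beta(\nu+1)e^{-\beta u}du$ on $[0,1]$ if $\beta<\infty$, and $\lambda=\delta_0$ if $\beta=\infty$. For $G\ge0$ trace-class, the product of a velocity $v$ by $G$ is
$$
[G]v:=\int_0^1G^uvG^{1-u}\lambda(du)\,,
$$
with $G^0=I$. If $(e_i)$ is an orthonormal basis with $Ge_i=g_ie_i$, the \emph{kinetic energy} of a flux $J$ is
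\be\label{DefK}
\cK(G,J):=2\hb\sum_{k,i,l}\frac{|\la e_i|J_k|e_l\ra|^2}{\Theta(g_i,g_l)}\,,\qquad\Theta(x,y):=\int_0^1x^uy^{1-u}\lambda(du)\,,
\ee
with $0/0=0$. For $\beta<\infty$, the function $\Theta$ is a multiple of the tilted logarithmic mean of \cite{CM2}. For $\beta=\infty$, one has $[G]v=vG$ and $\cK(G,vG)=2\hb\sum_k\Tr(v_kGv_k^*)$.

\subsection{Static costs and dynamic distances}

For $F\in\cD_2(\fH\otimes\fH)$, set
$$
\nabla F:=(\nu+1)BF-\nu FB\,.
$$

\begin{Def}
For $R,S\in\cD_2(\fH)$, let
$$
W_{\theta,\beta}(R,S)^2:=\inf\{4s^2\cK(F,\nabla F)\text{ s.t. }F\in\cD_2(\fH\otimes\fH)\,,\ \Gamma_{-s}F=R\,,\ \Gamma_sF=S\}\,,
$$
with $\inf\varnothing=+\infty$. Let
$$
\cL_n(R,S):=\inf\ n\sum_{k=1}^nW_{\theta,\beta}(R_{k-1},R_k)^2\,,
$$
the infimum being over the chains $R=R_0,R_1,\ldots,R_n=S$ in $\cD_2(\fH)$.
\end{Def}

The densities $\Gamma_{\mp s}F$ are the states of the modes $a_\mp:=cA\mp sB$, which satisfy $[a_{-,k},a_{+,l}^*]=\cos(2\theta)\delta_{kl}$. For $\beta=\infty$, the cost is linear in $F$, being $2\hb$ times the mean value of $(a_+-a_-)^*\cdot(a_+-a_-)$. For $\beta<\infty$, it is a relative Fisher information in the mode $B$.

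If $\theta=\frac\pi4$, a rotation of $\bR^d\times\bR^d$ turns $a\otimes I$ and $I\otimes a$ into $a_-$ and $a_+$, and turns $C$ into $2\hb(2\cN_B+d)$. Moreover, couplings of densities of finite energy have finite energy. Therefore
\be\label{W=MK}
W_{\pi/4,\infty}(R,S)^2=MK_\hb(R,S)^2-2d\hb\,.
\ee

In the next definition, curves are indexed by $t\in[0,1]$, fluxes are measurable in $t$, and evolution equations hold in time-integrated form.

\begin{Def}
For $R,S\in\cD_2(\fH)$, the Carlen-Maas distance is
$$
\fd_\beta(R,S)^2:=\inf\left\{\int_0^1\cK(R_t,j_t)dt\ \text{ s.t. }\ \partial_tR_t=\Div j_t\right\},
$$
over the curves $R_t\in\cD_2(\fH)$ joining $R$ to $S$. For $R,S\in\Lam\cD_2(\fH)$, let
\be\label{DefW}
\cW(R,S)^2:=\inf\left\{\int_0^1\cK(\iota\rho_t,J_t)dt\ \text{ s.t. }\ \partial_t\Lam\rho_t=\Div\cA J_t\right\},
\ee
over the curves $\rho_t\in\cD_2(\fH)$ with $\Lam\rho_0=R$ and $\Lam\rho_1=S$, and the fluxes $J_t$ on $\fH\otimes\fH$. We write $\cW_\theta$ when the dependence on $\theta$ matters.
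\end{Def}

For $\beta<\infty$, up to normalization, $\fd_\beta$ is the distance of \cite{CM2} for which the Bose Ornstein-Uhlenbeck semigroup is the gradient flow of the entropy relative to $\om$. The distance $\fd_\infty$ is its zero temperature version.

\begin{Thm}[Comparison]\label{T-Comp}
For all $R,S\in\cD_2(\fH)$,
\be\label{Comp1}
\MKd(\Hus[R],\Hus[S])\le\fd_\beta(R,S)\le W_{\theta,\beta}(R,S)\,,
\ee
\be\label{Comp2}
\fd_\beta(\Lam R,\Lam S)\le\cW(\Lam R,\Lam S)\le c\,\fd_\beta(R,S)\,.
\ee
In particular \eqref{Sharp} holds.
\end{Thm}

\subsection{The Benamou-Brenier formula}

\begin{Thm}[Quantum Benamou-Brenier formula]\label{T-BB}
For all $R,S\in\cD_2(\fH)$,
$$
\lim_{n\to\infty}\cL_n(R,S)=\begin{cases}\cW(R,S)^2<\infty&\text{ if }R,S\in\Lam\cD_2(\fH)\,,\\+\infty&\text{ otherwise.}\end{cases}
$$
In the first case, the infimum in \eqref{DefW} is attained. Moreover, every sequence of chains whose costs tend to $\cW(R,S)^2$ has a subsequence whose piecewise linear interpolants converge, in trace norm and uniformly in $t$, to a minimizing curve $\Lam\rho_t$.
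\end{Thm}

Let $(\theta,\beta)=(\frac\pi4,\infty)$. Applying the theorem to constant chains shows that $\cD_2^0(\fH)\subset\Lam\cD_2(\fH)$. Conversely, the densities $F$ of zero cost are exactly the $\iota\rho$, and $\iota\rho$ couples $\Lam\rho$ with itself. Hence $\cD_2^0(\fH)=\Lam\cD_2(\fH)$, with $F_{\Lam\rho}=\iota\rho$, and we obtain \eqref{QBB}. This set contains the T\"oplitz densities of finite energy because $\Lam$ maps $|z/c\ra\la z/c|$ to $|z\ra\la z|$.

\subsection{Geodesics}

\begin{Thm}[Geometry of $\cW$]\label{T-Geom}
(a) $\cW$ is a complete distance on $\Lam\cD_2(\fH)$. A sequence converges for $\cW$ if and only if it converges in trace norm and its energies converge to the energy of the limit.

\noindent
(b) Each minimizer in \eqref{DefW} is a geodesic: $\cW(\Lam\rho_t,\Lam\rho_{t'})=|t-t'|\cW(R,S)$.

\noindent
(c) Its flux is a limit, for the norm $(\int_0^1\cK(\iota\rho_t,\cdot)dt)^{1/2}$, of gradient fluxes $[\iota\rho_t]\cA^*([a,f_t])$, where $f_t=f_t^*$ is a finite combination of the $D(\xi)$ with coefficients continuous in $t$.

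\noindent
(d) If $(\theta,\beta)=(\frac\pi4,\infty)$ and $R,S\in\cD_2^0(\fH)$, both $\cW(R,S)$ and $MK_\hb(R,S)$ belong to
$$
[w,w+2\sqrt{3d\hb}]\,,\qquad w:=\MKd(\Hus[R],\Hus[S])\,.
$$
\end{Thm}

\subsection{A static description of the Carlen-Maas distance}

\begin{Thm}\label{T-CM}
Let $\beta\in(0,+\infty]$. Then $\fd_\beta$ is the largest distance on $\cD_2(\fH)$ which is continuous for $\|\cdot\|_*$ and bounded by $W_{\theta,\beta}$ for every $\theta\in(0,\frac\pi4]$. Moreover, for all $R,S\in\cD_2(\fH)$,
$$
\fd_\beta(R,S)^2=\lim_{\theta\to0}\ \lim_{n\to\infty}\cL_n(\Lam R,\Lam S)\,,
$$
where $\Lam$ and $\cL_n$ are those associated with $(\theta,\beta)$.
\end{Thm}

A dilation of $\bR^d$ changes all squared distances by the same factor. We therefore assume in the proofs that $2\hb=1$.

\section{Proof of Theorem \ref{T-Comp}}\label{S-Comp}

The following identity gives each coupling a displacement interpolation. It applies to densities of finite energy on $\fH\otimes\fH$ and to their real linear combinations.

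\begin{Lem}\label{L-Interp}
One has $\chi_{(\nabla F)_k}=-\partial_{\bar\eta_k}\chi_F$ and $\partial_y\Gamma_yF=\Div\Gamma_y\nabla F$. In particular
\be\label{Interp}
\Gamma_sF-\Gamma_{-s}F=\Div\cA(2s\nabla F)\,.
\ee
\end{Lem}

\begin{proof}
One has $\partial_{\bar\eta_k}D(\eta)=-D(\eta)(a_k+\frac12\eta_k)$ and $[a_k,D(\eta)]=\eta_kD(\eta)$. With $D=D(\xi)\otimes D(\eta)$, the second relation gives
$$
\Tr((\nabla F)_kD)=\Tr(FDB_k)-\nu\eta_k\Tr(FD)\,,
$$
and the first formula follows. Since $F=F^*$, taking conjugates gives $\chi_{(\nabla F)_k^*}=\partial_{\eta_k}\chi_F$. It remains to differentiate $\chi_F(c\xi,y\xi)$ in $y$.
\end{proof}

Let $F$ be admissible for $W_{\theta,\beta}(R,S)$, and set $y=s(2t-1)$. By Lemma \ref{L-Interp}, the curve $R_t:=\Gamma_yF$ joins $R$ to $S$ with the flux $j_t:=2s\Gamma_y\nabla F$. By Lemma \ref{L-K} (b), $\cK(R_t,j_t)\le4s^2\cK(F,\nabla F)$. This proves the second inequality in \eqref{Comp1}.

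Next let $(R_t,j_t)$ have finite action, and set $n_t:=\Hus[R_t]$ and $m_t:=\Hus[j_t]$, a $\bC^d$-valued function. Since
\be\label{FourierHus}
\int e^{\xi\cdot\bar z-\bar\xi\cdot z}\Hus[X](z)dz=e^{-(\nu+1)|\xi|^2}\chi_X(\xi)\,,
\ee
the equation $\partial_tR_t=\Div j_t$ is the Fourier transform of $\partial_tn_t+\operatorname{div}m_t=0$ on $\bC^d\simeq\bR^{2d}$. In particular $n_t$ is narrowly continuous.

A finite Borel partition $(E_i)$ of $\bC^d$ defines a channel $X\mapsto\operatorname{diag}(\int_{E_i}\Hus[X])$. Applying Lemma \ref{L-K} (b) and refining the partition, we find
$$
\int\frac{|m_t|^2}{n_t}dz\le\cK(R_t,j_t)\,.
$$
The classical Benamou-Brenier inequality (Theorem 8.3.1 in \cite{AGS}) gives the first inequality in \eqref{Comp1}.

If $(\rho_t,J_t)$ is admissible for $\cW$, then $(\Lam\rho_t,\cA J_t)$ is admissible for $\fd_\beta$. If $(R_t,j_t)$ is admissible for $\fd_\beta$, then $(R_t,c\,\iota j_t)$ is admissible for $\cW$, because $\chi_{\Div(c\Lam j)}(\xi)=\chi_{\Div j}(c\xi)$. Since $\cA$ and $\iota$ are channels, Lemma \ref{L-K} (b) gives \eqref{Comp2}. \qed

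\smallskip
We record that
\be\label{Moment}
\int|z|^2\Hus[R](z)dz=\|R\|_*\,,\qquad\Tr(\cN\Lam\rho)=c^2\Tr(\cN\rho)+s^2\nu d\,.
\ee
By the estimates above, the energy is therefore bounded along any curve of finite action, in terms of this action and of the energy of one endpoint.

\section{Proof of Theorem \ref{T-BB}}\label{S-BB}

\subsection{Step 1: compactness}

A closed set of densities of bounded energy is compact in trace norm, since $\cN$ has compact resolvent. On such a set, convergence in trace norm is equivalent to pointwise convergence of characteristic functions.

\begin{Lem}\label{L-Compact}
Let $F^n_t$ be densities on $\fH\otimes\fH$, measurable in $t$, whose energy is bounded uniformly in $n$ and $t$. Let $\rho^n_t:=\Tr_BF^n_t$, and let $\partial_tR^n_t=\Div\cA J^n_t$. Assume that $\int_0^1\cK(F^n_t,J^n_t)dt$ is bounded and that
\be\label{Close}
\sup_t\left(\|F^n_t-\iota\rho^n_t\|_1+\|R^n_t-\Lam\rho^n_t\|_1\right)\to0\,.
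\ee
Then, along a subsequence, $\rho^n_t\to\rho_t\in\cD_2(\fH)$ in trace norm, uniformly in $t$, and there is a flux $J_t$ such that
$$
\partial_t\Lam\rho_t=\Div\cA J_t\,,\qquad\int_0^1\cK(\iota\rho_t,J_t)dt\le\liminf_n\int_0^1\cK(F^n_t,J^n_t)dt\,.
$$
\end{Lem}

\begin{proof}
By Lemma \ref{L-K} (c), $J^n=w^n(F^n)^{1/2}+(F^n)^{1/2}w'^n$, where $w^n$ and $w'^n$ are bounded in $L^2(0,1)$ with values in the Hilbert-Schmidt operators. Hence, for each $\xi$, the functions $t\mapsto\chi_{R^n_t}(\xi)$ are uniformly H\"older continuous of exponent $\frac12$. By \eqref{Close} and \eqref{Chi}, the curves $\rho^n$ are asymptotically equicontinuous with values in a compact set. The Arzel\`a-Ascoli argument gives the uniform limit $\rho_t$.

By the Powers-St\o rmer inequality, $(F^n_t)^{1/2}\to(\iota\rho_t)^{1/2}$ in Hilbert-Schmidt norm, uniformly in $t$. Extracting weak limits $w,w'$, we see that $J^n$ converges to $J:=w(\iota\rho)^{1/2}+(\iota\rho)^{1/2}w'$ when tested against step functions with values in the bounded operators. So the equation passes to the limit. For each such step function $v_t$,
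$$
\int_0^1\cK(F^n_t,J^n_t)dt\ge\int_0^1\left(2\Real\Tr(v_t^*J^n_t)-\Tr(v_t^*[F^n_t]v_t)\right)dt
$$
by Lemma \ref{L-K} (a), and the right hand side converges. We conclude by taking the supremum over $v$.
\end{proof}

With $F^n=\iota\rho^n$, this lemma shows that the infimum in \eqref{DefW} is attained when it is finite, and that $\cW$ is lower semicontinuous in trace norm on sets of bounded energy.

\subsection{Step 2: the lower bound}

Consider, for $n$ in an infinite set, chains $R_k$ from $R$ to $S$ and densities $F_k$ with $\Gamma_{-s}F_k=R_{k-1}$ and $\Gamma_sF_k=R_k$, such that
$$
4s^2n\sum_{k=1}^n\cK(F_k,\nabla F_k)
$$
is bounded. For $t\in(\frac{k-1}n,\frac kn]$, set $F^n_t:=F_k$ and $J^n_t:=2sn\nabla F_k$, with $F^n_0:=F_1$. Let $R^n_t$ be the piecewise linear interpolant of the chain. By \eqref{Interp}, $\partial_tR^n_t=\Div\cA J^n_t$, and $\int_0^1\cK(F^n_t,J^n_t)dt$ equals the sum displayed above.

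Let us check the other assumptions of Lemma \ref{L-Compact}. By \eqref{Comp1}, \eqref{Moment} and the triangle inequality for $\MKd$, the energies of the $R_k$ are bounded. Since
$$
\Tr(\cN R_{k-1})+\Tr(\cN R_k)=2c^2\Tr(\cN_AF_k)+2s^2\Tr(\cN_BF_k)\,,
$$
so are those of the $F_k$. Next $\max_k\cK(F_k,\nabla F_k)=O(1/n)$, so that $\max_k\|\nabla F_k\|_1\to0$ by Lemma \ref{L-K} (c). By Lemma \ref{L-Interp},
$$
\max_k|\chi_{F_k}(\xi,\eta)-\chi_{F_k}(\xi,0)|\to0\quad\text{ for all }\xi,\eta\,.
$$
Now $\chi_{F_k}(\xi,0)$ is the characteristic function of $\iota\Tr_BF_k$. Compactness gives $\max_k\|F_k-\iota\Tr_BF_k\|_1\to0$, and applying $\Gamma_{\pm s}$ gives \eqref{Close}.

Lemma \ref{L-Compact} now shows that, if $\liminf_n\cL_n(R,S)<\infty$, then $R,S\in\Lam\cD_2(\fH)$ and
$$
\cW(R,S)^2\le\liminf_n\cL_n(R,S)\,.
$$
It also proves the last assertion of the theorem. It remains to prove the upper bound and the finiteness of $\cW$.

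\subsection{Step 3: translations and small perturbations}

The definitions of $\cL_n$ and $\fd_\beta$ make sense for elements of $\fE_+$ with the same trace. For such $\tau,\tau'$, set
$$
\fp(\tau,\tau')^2:=\limsup_n\cL_n(\Lam\tau,\Lam\tau')\,.
$$
We shall use three properties of $\fp$.

\smallskip
\noindent
(P1) \emph{$\fp$ is symmetric and satisfies the triangle inequality.} Let $\Pi:=(-1)^{\cN_B}$. The map $F\mapsto\Pi F\Pi$ exchanges $\Gamma_sF$ and $\Gamma_{-s}F$ and preserves the cost, which gives the symmetry. Concatenating chains of lengths $\lfloor\alpha n\rfloor$ and $n-\lfloor\alpha n\rfloor$, with $0<\alpha<1$, gives
$$
\fp(\tau,\tau'')^2\le\alpha^{-1}\fp(\tau,\tau')^2+(1-\alpha)^{-1}\fp(\tau',\tau'')^2\,,
$$
and we optimize in $\alpha$.

\smallskip
\noindent
(P2) \emph{$\fp^2$ is homogeneous of degree $1$ and subadditive in the pair $(\tau,\tau')$.} This follows by adding couplings, in view of Lemma \ref{L-K} (a).

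\smallskip
\noindent
(P3) \emph{If $\varpi$ is a probability measure on $\bC^d\times\bC^d$ with finite second moments, then}
$$
\fp\left(\int\tau_zd\varpi,\int\tau_{z'}d\varpi\right)^2\le c^2\Tr(\tau)\int|z-z'|^2d\varpi(z,z')\,.
$$
Indeed, let $z(t):=z+t(z'-z)$ and $u:=c(z'-z)/(2sn)$, and set
$$
F_k:=\int\tau_{z((k-1/2)/n)}\otimes\om_u\,d\varpi\,.
$$
By \eqref{Chi}, $\Gamma_sF_k=\Lam\int\tau_{z(k/n)}d\varpi$ and $\Gamma_{-s}F_k=\Lam\int\tau_{z((k-1)/n)}d\varpi$. By Lemma \ref{L-Interp}, $\nabla(\tau\otimes\om_u)=u\,\tau\otimes\om_u$, and this flux has kinetic energy $|u|^2\Tr(\tau)$. The convexity of $\cK$ gives (P3).

\smallskip
The distance $\fd_\beta$ has the same three properties, with $1$ in place of $c^2$. One reverses, concatenates and adds curves, and for (P3) one uses the curve $\int\tau_{z(t)}d\varpi$ with the flux $\int(z'-z)\tau_{z(t)}d\varpi$.

For a probability density $\zeta$ on $\bC^d$, set $\zeta*X:=\int X_z\zeta(z)dz$. Then
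$$
\chi_{\zeta*X}=\hat\zeta\chi_X\,,\qquad\hat\zeta(\xi):=\int e^{\xi\cdot\bar z-\bar\xi\cdot z}\zeta(z)dz\,.
$$
With $\gamma(z):=\pi^{-d}e^{-|z|^2}$, whose second moment is $d$, formula \eqref{FourierHus} shows that
\be\label{Berezin}
\gamma*\tau=\int|z\ra\la z|\,\Hus[\tau](z)dz\,.
\ee

\begin{Lem}\label{L-Cont}
For $\rho,\rho'\in\cD_2(\fH)$, both $\fp(\rho,\rho')$ and $\fd_\beta(\rho,\rho')$ are at most
$$
4\left(\|\rho\|_*^{1/2}+\|\rho'\|_*^{1/2}\right)\|\rho-\rho'\|_*^{1/2}\,.
$$
\end{Lem}

\begin{proof}
We only use (P1)--(P3). Going from $\tau$ to $\gamma*\tau$, and then from $\gamma*\tau$ to $\Tr(\tau)|0\ra\la0|$ by means of \eqref{Berezin}, gives $\fp(\tau,\Tr(\tau)|0\ra\la0|)\le2\|\tau\|_*^{1/2}$. Hence
$$
\fp(\tau,\tau')^2\le8(\|\tau\|_*+\|\tau'\|_*)\,.
$$
Let $\eps:=\|\rho-\rho'\|_*$. Splitting $M(\rho'-\rho)M$ into its positive and negative parts, we get $\tau,\tau'\in\fE_+$ of norm at most $\eps$ such that $\rho+\tau=\rho'+\tau'$. They have the same trace $\alpha\le\eps$. Let $\sigma:=(\rho+\tau)/(1+\alpha)$. Since $\rho=(\rho+\alpha\rho)/(1+\alpha)$ and $\|\rho\|_*\ge1$,
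$$
\fp(\rho,\sigma)^2\le\fp(\alpha\rho,\tau)^2\le16\eps\|\rho\|_*\,.
$$
The same argument applies to $\fp(\rho',\sigma)$.
\end{proof}

In particular $\fd_\beta$ is finite, and so is $\cW$ by \eqref{Comp2}. By homogeneity and (P1), $\fp$ is continuous for $\|\cdot\|_*$ on pairs with equal positive traces.

\subsection{Step 4: couplings with a prescribed flux}

Let $\fF_L$ be the range of the spectral projection $\Pi_L:=\mathbf 1_{\cN\le L}$. A \emph{polynomial} is a polynomial in $B,B^*$ whose coefficients are operators on $\fF_L$, acting on the first factor. We call $(G,J)$ a \emph{polynomial pair} if, for some $L$, the operator $G$ is positive definite on $\fF_L$ and zero on $\fF_L^\perp$, and $J=[\iota G][B,V]$ for a symmetric polynomial $V$.

\begin{Lem}\label{L-Poly}
Let $(G,J)$ be a polynomial pair and let $0<\eps<1$. There exist $\delta,e\in\fE$ with $\Lam\delta=\Div\cA J$ and, for each $h>0$, an operator $F^h\ge0$ of finite energy, such that
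$$
\Gamma_{\pm s}F^h=\Lam(G\pm\tfrac h2\delta+h^2e)\,,\qquad\limsup_{h\to0}\frac{4s^2}{h^2}\cK(F^h,\nabla F^h)\le\frac{\cK(\iota G,J)}{1-\eps}\,.
$$
\end{Lem}

\begin{proof}
Write $\bar G:=\iota G$. We first find a polynomial $U$ such that
\be\label{DefX}
X:=U\bar G+\bar GU^*\quad\text{ satisfies }\quad2s\nabla X=J\,.
\ee
If $\beta=\infty$, write $V$ in normal order, and let $2sU$ be the sum of its nonconstant terms which contain only $B^*$. Since $B\bar G=0$, one has $J=[B,V]\bar G=2sBU\bar G=2sBX$.

If $\beta<\infty$, let $X:=\frac\beta{2s}\int_0^1\bar G^uV\bar G^{1-u}du$. The relation $\om^ua=e^{\beta u}a\om^u$ gives
$$
e^{-\beta u}\bar G^u[B,V]\bar G^{1-u}=B\,\bar G^uV\bar G^{1-u}-e^{-\beta}\bar G^uV\bar G^{1-u}B\,.
$$
Since $e^{-\beta}=\nu/(\nu+1)$, integrating in $u$ gives $2s\nabla X=J$. The same relation shows that $X=2U\bar G$ for a polynomial $U$. As $X=X^*$, this proves \eqref{DefX}.

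Let $\kappa:=1$ if $\beta=\infty$, and $\kappa:=\eps$ otherwise. For $h\in\bR$, set $Y:=\kappa^{-1}U\bar GU^*$ and
$$
\Phi^h:=(1-\kappa)\bar G+\kappa(I+\tfrac h\kappa U)\bar G(I+\tfrac h\kappa U)^*=\bar G+hX+h^2Y\ge0\,.
$$
If $\beta=\infty$, then
$$
4s^2\cK(\Phi^h,\nabla\Phi^h)=4s^2\Tr(\cN_B\Phi^h)=h^2\cK(\bar G,J)\,.
$$
If $\beta<\infty$, then $\Phi^h\ge(1-\eps)\bar G$ and $\nabla\bar G=0$, so that
$$
4s^2\cK(\Phi^h,\nabla\Phi^h)\le\frac{h^2}{1-\eps}\cK(\bar G,J+2sh\nabla Y)\,.
$$
Here $\cK(\bar G,\nabla Y)<\infty$, because $\nabla Y$ is the product of a polynomial by $\bar G$.

Set $F^h:=\frac12(\Phi^h+\Pi\Phi^{-h}\Pi)$. By convexity, it satisfies the announced bound, and
$$
\Gamma_{\pm s}F^h=\Lam G\pm\tfrac h2(\Gamma_s-\Gamma_{-s})X+\tfrac{h^2}2(\Gamma_s+\Gamma_{-s})Y\,.
$$
The functions $\chi_X$ and $\chi_Y$ are finite sums of terms $\chi_x(\xi)p(\eta,\bar\eta)$, where $x$ acts on $\fF_L$ and $p$ is a scalar polynomial. Multiplying $\chi_x$ by $\xi_k$ or $\bar\xi_k$ amounts to commuting $x$ with $a_k$ or $a_k^*$. By \eqref{Chi}, $\Gamma_{\pm s}X$ and $\Gamma_{\pm s}Y$ are therefore images by $\Lam$ of self-adjoint operators on some $\fF_{L'}$. We define $\delta$ and $e$ by $\Lam\delta=(\Gamma_s-\Gamma_{-s})X$ and $2\Lam e=(\Gamma_s+\Gamma_{-s})Y$. Finally $\Lam\delta=\Div\cA J$ by \eqref{Interp} and \eqref{DefX}.
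\end{proof}

\subsection{Step 5: approximation by polynomial pairs}

The inverse of $\Lam$ is not bounded. We get around this by cutting off high frequencies. Let $\zeta$ be a probability density in the Schwartz class such that $\hat\zeta$ has compact support. With $\la z\ra:=1+|z|$, one has $\|MD(z)M^{-1}\|\lesssim\la z\ra$. Hence $X\mapsto\zeta*X$ is bounded on $\fE$.

\begin{Lem}\label{L-Approx}
Let $G\in\fE_+$ and $\delta\in\fE$, and let $J$ satisfy $\cK(\iota G,J)<\infty$ and $\Lam\delta=\Div\cA J$. There exist polynomial pairs $(G_l,J_l)$ such that, with $\delta_l$ defined by $\Lam\delta_l=\Div\cA J_l$,
$$
G_l\to G\ \text{ and }\ \zeta*\delta_l\to\zeta*\delta\ \text{ in }\fE\,,\qquad\limsup_l\cK(\iota G_l,J_l)\le\cK(\iota G,J)\,.
$$
\end{Lem}

\begin{proof}
(i) \emph{A representation formula.} For a flux $J$ with $\cK(\iota G,J)<\infty$, we look for an operator $TJ$ such that
$$
\chi_{TJ}(\xi)=\hat\zeta(\xi)\chi_{\Div\cA J}(\xi/c)=\frac{\hat\zeta(\xi)}{2sc}\int_{-s}^s(\xi\cdot\chi_{J^*}-\bar\xi\cdot\chi_J)(\xi,y\xi/c)dy\,.
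$$
Thus $TJ=\zeta*\delta$ whenever $\Lam\delta=\Div\cA J$. By Lemma \ref{L-K} (c), $J=wg+gw'$ with $g:=G^{1/2}\otimes\om^{1/2}$. The contribution of $w_kg$ to the term in $\chi_J$ is $\chi_{Z(\xi)}(\xi)$, where $Z(\xi):=\Tr_B(w_k(I\otimes\hat\phi_k(\xi)))G^{1/2}$ and
$$
\hat\phi_k(\xi):=-\frac{\bar\xi_k\hat\zeta(\xi)}{2sc}\int_{-s}^se^{(\nu+\frac12)|y\xi/c|^2}\om^{1/2}D(y\xi/c)dy\,.
$$
The map $\hat\phi_k$ is smooth and compactly supported, with values in the Hilbert-Schmidt operators. It is therefore the Fourier transform of a Schwartz function $\phi_k$, and the contribution above is the characteristic function of
$$
\int\left(\Tr_B(w_k(I\otimes\phi_k(z)))G^{1/2}\right)_zdz\,.
$$
The contribution of $w_k'^*g$ to the term in $\chi_{J^*}$ is treated in the same way, and the remaining ones are the adjoints of these. Since $\|\Tr_B(w(I\otimes\phi))\|_2\le\|w\|_2\|\phi\|_2$, we obtain
\be\label{Repr}
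TJ=\int D(z)\left(Z_0(z)G^{1/2}+G^{1/2}Z_0(z)^*\right)D(z)^*dz\,,
\ee
where $\|Z_0(z)\|_2\le C_p\la z\ra^{-p}\cK(\iota G,J)^{1/2}$ for every $p$. If $J$ is multiplied on both sides by a bounded self-adjoint operator acting on the first factor, so is the bracket in \eqref{Repr}.

\smallskip
(ii) \emph{Cutting off high energies.} Let $\Om:=(I+\cN/K)^{-1}$ with $K\ge1$. We claim that
\be\label{Claim}
\|\Om(TJ)\Om-T(\Om J\Om)\|_*\to0\quad\text{ as }K\to\infty\,.
\ee
Write $D=D(z)$ and $Z_0=Z_0(z)$. One has $[\cN,D]=\ell D$ with $\ell:=z\cdot a^*+\bar z\cdot a-|z|^2$, and hence $[\Om,D]=-K^{-1}\Om\ell D\Om$. Both $\ell M^{-1}$ and $M^{-1}\ell$ have norm $O(\la z\ra^2)$. The operators $K^{-1}M^2\Om$ and $K^{-1/2}M\Om$ are bounded uniformly in $K$ and tend strongly to $0$, while $\Om\to I$ strongly. The factorizations
$$
\begin{aligned}
M[\Om,D]&=-(K^{-1}M^2\Om)(M^{-1}\ell)D\Om\,,\\
M[\Om,D]M^{-1}&=-(K^{-1}M\Om)(\ell M^{-1})(MDM^{-1})\Om
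\end{aligned}
$$
show that $\|M[\Om,D]Z_0\|_2$ is $O(\la z\ra^2\|Z_0\|_2)$ and tends to $0$, and that $\|M[\Om,D]M^{-1}\|\lesssim K^{-1/2}\la z\ra^3$. Now, with $X=Z_0G^{1/2}$,
$$
\Om DXD^*\Om-D\Om X\Om D^*=[\Om,D]XD^*\Om+D\Om X[\Om,D]^*\,.
$$
After multiplication by $M$ on both sides, the trace norm of this operator is at most a constant times
$$
\left(\la z\ra\|M[\Om,D]Z_0\|_2+\la z\ra^4\|K^{-1/2}M\Om Z_0\|_2\right)\|MG^{1/2}\|_2\,.
$$
Dominated convergence in \eqref{Repr} proves \eqref{Claim}.

Since $\Om$ commutes with $M$, one has $\Om X\Om\to X$ in $\fE$ for each $X\in\fE$. As $TJ=\zeta*\delta\in\fE$, we deduce that $T(\Om J\Om)\to\zeta*\delta$ and $\Om G\Om\to G$ in $\fE$. For fixed $K$, the operator $M\Om$ is bounded, so that \eqref{Repr} gives $T(\Pi_L\Om J\Om\Pi_L)\to T(\Om J\Om)$ in $\fE$ as $L\to\infty$. Set
$$
G':=\Pi_L\Om G\Om\Pi_L+\alpha\Pi_L\,,\qquad J':=\Pi_L\Om J\Om\Pi_L\,.
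$$
Choosing $K$ large, then $L$ large, then $\alpha>0$ small, we make $G'$ and $TJ'$ as close as we wish to $G$ and $\zeta*\delta$ in $\fE$. By Lemma \ref{L-K}, $\cK(\iota G',J')\le\cK(\iota G,J)$.

\smallskip
(iii) \emph{Projecting on gradients.} Consider the real Hilbert space of fluxes on $\fF_L\otimes\fH$ with squared norm $\cK(\iota G',\cdot)$. If $v$ is a tuple of polynomials, the inner product of $[\iota G']v$ with a flux $I_0$ is $\Real\Tr(v^*I_0)$. By \eqref{Repr} applied with $G'$, for which $Z_0$ acts on $\fF_L$, the map $T$ is continuous from this space to $\fE$.

Write $J'=J''+I_0$, where $J''$ is the orthogonal projection of $J'$ on the closure of the fluxes $[\iota G'][B,V]$, with $V$ a symmetric polynomial. Then
$$
\sum_k\left(\Tr([V,B_k^*]I_{0,k})+\Tr([B_k,V]I_{0,k}^*)\right)=0
$$
for all symmetric polynomials, and hence for all polynomials by linearity. Take $V=\Pi_LD(\xi)\Pi_L\otimes D_r(\eta)$, where $D_r(\eta)$ is the Taylor polynomial of order $r$ of the exponential $D(\eta)$. Since $\om$ is Gaussian, $D_r(\eta)\om^{1/2}$ and $\om^{1/2}D_r(\eta)$ converge in Hilbert-Schmidt norm as $r\to\infty$. By Lemma \ref{L-K} (c) we may pass to the limit, and we find
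$$
\eta\cdot\chi_{I_0^*}(\xi,\eta)-\bar\eta\cdot\chi_{I_0}(\xi,\eta)=0\quad\text{ for all }\xi,\eta\,.
$$
Taking $\eta=y\xi/c$ and dividing by $y\ne0$ shows that $TI_0=0$. So $TJ'=TJ''$, and $J''$ has no more kinetic energy than $J'$. Approximating $J''$ by fluxes $[\iota G'][B,V]$ concludes the proof.
\end{proof}

\subsection{Step 6: the cost of a segment}

\begin{Lem}\label{L-Segment}
Let $\rho_0,\rho_1\in\cD_2(\fH)$ and $G\in\fE_+$ satisfy $G\le\rho_0$ and $G\le\rho_1$. If $\Lam(\rho_1-\rho_0)=\Div\cA J$, then $\fp(\rho_0,\rho_1)^2\le\cK(\iota G,J)$.
\end{Lem}

\begin{proof}
We may assume that the right hand side is finite. Apply Lemma \ref{L-Approx} with $\delta=\rho_1-\rho_0$, and then Lemma \ref{L-Poly} to $(G_l,J_l)$ with $\eps=\eps_l\to0$. This gives $e_l$ and $F^h_l$. Note that $\Tr\delta_l=0$, since $\chi_{\Div j}(0)=0$.

For $X\in\fE$, let $|X|_*:=M^{-1}|MXM|M^{-1}$. This operator dominates $\pm X$ and has the same norm as $X$. Set
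$$
\tau_l:=|\zeta*(\delta_l-\delta)|_*+|\zeta*(G_l-G)|_*+\alpha_l|\zeta*e_l|_*\,,
$$
where $\alpha_l>0$ is so small that $\tau_l\to0$ in $\fE$. For $t\in[0,1]$, set
$$
\sigma_t:=\zeta*\rho_0+t\,\zeta*\delta_l+\tau_l\,.
$$
Since $\rho_0+t\delta\ge G$, one has $\sigma_t\ge\zeta*(G_l+h^2e_l)$ as soon as $h^2\le\alpha_l$. With $h=1/n$ and $n$ large, the operators
$$
F_k:=\zeta*F^h_l+\iota\left(\sigma_{(k-1/2)h}-\zeta*(G_l+h^2e_l)\right),\qquad k=1,\ldots,n\,,
$$
are therefore nonnegative and of finite energy. Here $\zeta*$ acts on the first factor of $\fH\otimes\fH$. By \eqref{Chi} and Lemma \ref{L-Poly},
$$
\Gamma_{-s}F_k=\Lam\sigma_{(k-1)h}\,,\qquad\Gamma_sF_k=\Lam\sigma_{kh}\,,
$$
so that the marginals match exactly. Since $\nabla\iota=0$ and $\zeta*$ is a channel which commutes with $\nabla$, Lemma \ref{L-K} gives $\cK(F_k,\nabla F_k)\le\cK(F^h_l,\nabla F^h_l)$. Letting $n\to\infty$,
$$
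\fp(\sigma_0,\sigma_1)^2\le(1-\eps_l)^{-1}\cK(\iota G_l,J_l)\,.
$$
As $l\to\infty$, the operators $\sigma_0$ and $\sigma_1$ converge in $\fE$ to $\zeta*\rho_0$ and $\zeta*\rho_1$. By Lemma \ref{L-Cont}, $\fp(\zeta*\rho_0,\zeta*\rho_1)^2\le\cK(\iota G,J)$.

Finally $\fp(\rho_i,\zeta*\rho_i)^2\le\int|z|^2\zeta dz$ by (P3), and a dilation of $\zeta$ makes this integral arbitrarily small.
\end{proof}

\subsection{Step 7: the upper bound}

Let $(\rho_t,J_t)$ be admissible in \eqref{DefW}, with finite action $\mathscr A$. The energy of $\rho_t$ is bounded, as observed after \eqref{Moment}. Extend $\rho_t$ by $\rho_0$ for $t<0$ and by $\rho_1$ for $t>1$, and extend $J_t$ by $0$. Let $(\rho^\eps_t,J^\eps_t)$ be the convolution in time of this curve with $e^{-|t|/\eps}/2\eps$. It solves the same equation, its action on $\bR$ is at most $\mathscr A$ by convexity, and
$$
\rho^\eps_{t'}\le e^{|t-t'|/\eps}\rho^\eps_t\,.
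$$
On an interval $[t,t+h]$, we can thus apply Lemma \ref{L-Segment} with
$$
G=\frac{e^{-h/\eps}}h\int_t^{t+h}\rho^\eps_udu\,,\qquad J=\int_t^{t+h}J^\eps_udu\,.
$$
By convexity again,
$$
\fp(\rho^\eps_t,\rho^\eps_{t+h})^2\le e^{h/\eps}h\int_t^{t+h}\cK(\iota\rho^\eps_u,J^\eps_u)du\,.
$$
Divide $[-\sqrt\eps,1+\sqrt\eps]$ into intervals of equal length $h$, use (P1) and the Cauchy-Schwarz inequality, and let $h\to0$. This gives
$$
\fp(\rho^\eps_{-\sqrt\eps},\rho^\eps_{1+\sqrt\eps})^2\le(1+2\sqrt\eps)\mathscr A\,.
$$
As $\eps\to0$, the two endpoints converge in $\fE$ to $\rho_0$ and $\rho_1$, so that $\fp(\rho_0,\rho_1)^2\le\mathscr A$ by Lemma \ref{L-Cont}. Hence $\limsup_n\cL_n(R,S)\le\cW(R,S)^2$, and the proof is complete. \qed

\section{Proof of Theorems \ref{T-Geom} and \ref{T-CM}}\label{S-Geom}

We now know that $\cW(\Lam\rho,\Lam\rho')=\fp(\rho,\rho')$. We shall also use the following fact.

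\smallskip
\noindent
($*$) \emph{If $\rho^n,\rho\in\cD_2(\fH)$ satisfy $\chi_{\rho^n}\to\chi_\rho$ pointwise and $\|\rho^n\|_*\to\|\rho\|_*$, then $\rho^n\to\rho$ in $\fE$.}

\smallskip
\noindent
Indeed $\rho^n\to\rho$ in trace norm by compactness. The nonnegative operators $M\rho^nM$ then converge weakly to $M\rho M$, and their traces converge. Hence they converge in trace norm (Theorem 2.21 and Addendum H in \cite{Simon}).

\begin{proof}[Proof of Theorem \ref{T-Geom}]
(a) By (P1) and (P3), $\cW$ is a pseudo-distance. It separates points by Theorem \ref{T-Comp}, since the Husimi transform is one-to-one.

A Cauchy sequence $\Lam\rho^n$ has bounded energy by Theorem \ref{T-Comp} and \eqref{Moment}. A subsequence of $\rho^n$ thus converges in trace norm to some $\rho\in\cD_2(\fH)$. The lower semicontinuity obtained in Step 1 gives
$$
\cW(\Lam\rho^n,\Lam\rho)\le\limsup_l\cW(\Lam\rho^n,\Lam\rho^l)\,,
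$$
and the right hand side tends to $0$ as $n\to\infty$. This proves completeness.

If $\cW(R^n,R)\to0$, the Husimi transforms converge for $\MKd$, and $R^n\to R$ in $\fE$ by \eqref{FourierHus}, \eqref{Moment} and ($*$). Conversely, if $\Lam\rho^n\to\Lam\rho$ in trace norm with convergence of the energies, then $\rho^n\to\rho$ in $\fE$ by \eqref{Chi}, \eqref{Moment} and ($*$), and Lemma \ref{L-Cont} applies.

\smallskip
(b) Rescaling time gives $\cW(\Lam\rho_t,\Lam\rho_{t'})^2\le(t'-t)\int_t^{t'}\cK(\iota\rho_u,J_u)du$ for $t<t'$. Sum the square roots of these inequalities over the partition $0\le t<t'\le1$. By the triangle inequality and minimality, equality holds in each of them and in the Cauchy-Schwarz inequality. This proves (b).

\smallskip
(c) The inner product of a flux $I_t$ with $[\iota\rho_t]\cA^*([a,f_t])$ is $\frac12\int_0^1\Tr(f_t\Div\cA I_t)dt$, where the trace is read on $\chi_{\Div\cA I_t}$. A flux orthogonal to all the gradient fluxes therefore satisfies $\Div\cA I_t=0$ for a.e. $t$. Removing this component from $J_t$ preserves the equation, so it vanishes by minimality.

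\smallskip
(d) The lower bounds follow from Theorem \ref{T-Comp}. Let $R=\Lam\rho$. By \eqref{Chi}, translating $\rho$ by $z/c$ translates $R$ by $z$. Thus (P3) gives $\cW(R,\gamma*R)\le\sqrt d$. By \eqref{Berezin} and (P3), applied to an optimal coupling of the Husimi transforms, $\cW(\gamma*R,\gamma*S)\le w$. Hence $\cW(R,S)\le w+2\sqrt d$, that is, $w+2\sqrt{2d\hb}$ in the original units.

For $MK_\hb$ we use the classical-to-quantum cost $\cE_\hb(f,R)^2$ of Golse and Paul. It is the infimum of the mean value of $|q-Q|^2+|p-P|^2$ over the operator-valued densities on phase space with trace $f$ and integral $R$. It is proved in \cite{GP} that, for probability densities $f,g$ with finite second moments,
$$
MK_\hb(R,S)\le\cE_\hb(f,R)+\cE_\hb(f,S)\,,\qquad\cE_\hb(f,S)\le\MKd(f,g)+\cE_\hb(g,S)\,.
$$
Taking the Husimi transform of $F_R$ in its second variable gives a coupling of $\Hus[R]$ and $R$, of cost $MK_\hb(R,R)^2+d\hb=3d\hb$. The same holds for $S$. It remains to choose $f=\Hus[R]$ and $g=\Hus[S]$.
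\end{proof}

\begin{proof}[Proof of Theorem \ref{T-CM}]
By Step 3 and \eqref{Comp1}, $\fd_\beta$ is a distance, continuous for $\|\cdot\|_*$ and bounded by each $W_{\theta,\beta}$. As $\theta\to0$, one has $\Lam R\to R$ and $\Lam S\to S$ in $\fE$, by \eqref{Chi}, \eqref{Moment} and ($*$). Hence \eqref{Comp2} implies that $\cW_\theta(\Lam R,\Lam S)\to\fd_\beta(R,S)$, and the announced formula follows from Theorem \ref{T-BB}.

Let $\fd'$ be another distance with the same properties. The triangle and Cauchy-Schwarz inequalities give $\fd'(\Lam R,\Lam S)^2\le\cL_n(\Lam R,\Lam S)$ for all $n$ and $\theta$. Letting $n\to\infty$ and then $\theta\to0$ gives $\fd'\le\fd_\beta$.
\end{proof}

\section{Examples}\label{S-Examples}

In this section $(\theta,\beta)=(\frac\pi4,\infty)$ and $2\hb=1$, and we write $W:=(MK_\hb^2-2d\hb)^{1/2}$. In the original variables of a coupling $F$, with $a_-=a\otimes I$ and $a_+=I\otimes a$, its shifted cost is $\|(a_+-a_-)F^{1/2}\|_2^2$.

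\subsection{Translations}

Let $R\in\cD_2^0(\fH)$. Translating the second factor of $F_R$ gives $W(R,R_z)\le|z|$, and (P3) gives $\cW(R,R_z)\le|z|$. Since $\MKd(\Hus[R],\Hus[R_z])=|z|$, both are equalities by Theorem \ref{T-Comp}. In particular the bound \eqref{Sharp} is attained.

\subsection{Dilations}

Let $\tau\in\cD_2(\fH)$. For $0\le r\le1/\sqrt2$, let $\tau^{(r)}\in\cD_2^0(\fH)$ be defined by $\chi_{\tau^{(r)}}(\xi)=\chi_\tau(r\xi)$. Since $r^2+r'^2\le1$, the function $\chi_\tau(r\xi+r'\eta)$ defines a coupling of $\tau^{(r)}$ and $\tau^{(r')}$, whose shifted cost is $(r-r')^2\Tr(\cN\tau)$. On the other hand, Minkowski's inequality shows that
$$
W(R,S)\ge\left|\Tr(\cN R)^{1/2}-\Tr(\cN S)^{1/2}\right|.
$$
Applying both bounds along chains, we deduce from Theorem \ref{T-BB} that
$$
\cW(\tau^{(r)},\tau^{(r')})=W(\tau^{(r)},\tau^{(r')})=|r-r'|\Tr(\cN\tau)^{1/2}\,.
$$
These curves are geodesics. They include the family of thermal states of the harmonic oscillator.

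\subsection{Why chains are needed}

Let $d=1$, let $\psi_0,\psi_1$ be the first two eigenfunctions of $\cN$, and set $p_\pm:=\frac12\pm\eps$ with $0<\eps<\frac12$. Consider
$$
R:=p_-|\psi_0\ra\la\psi_0|+p_+|\psi_1\ra\la\psi_1|\,,\qquad S:=p_+|\psi_0\ra\la\psi_0|+p_-|\psi_1\ra\la\psi_1|\,.
$$
The vector $\sqrt{p_+}\,\psi_1\otimes\psi_0+\sqrt{p_-}\,\psi_0\otimes\psi_1$ defines a coupling of $R$ and $S$, so that
$$
W(R,S)\le\sqrt{p_+}-\sqrt{p_-}\le2\eps\,.
$$
A coupling $F$ of $R$ with itself is supported by the span of the $\psi_i\otimes\psi_l$ with $i,l\in\{0,1\}$. Its shifted cost is
$$
2p_+-2\Real\la\psi_0\otimes\psi_1|F|\psi_1\otimes\psi_0\ra\ge2p_+-2p_-=4\eps\,,
$$
since the two corresponding diagonal entries of $F$ are at most $p_-$. Hence $W(R,R)\ge2\sqrt\eps$, while $W(R,S)+W(S,R)\le4\eps$. The function $W$ therefore satisfies no triangle inequality on $\cD_2(\fH)$, even up to a constant factor. In particular, $W^2$ is not the minimum of an action of the type \eqref{Dynamic}.

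\appendix

\section{The Kinetic Energy}\label{S-App}

We use two classical results. Let $u\in[0,1]$, let $v$ be bounded, and let $G\ge0$ be trace-class. By Lieb's theorem \cite{Lieb}, $G\mapsto\Tr(v^*G^uvG^{1-u})$ is concave. By the monotonicity theorem of Uhlmann \cite{Uhlmann} (see also \cite{Petz}), for each channel $\Phi$,
\be\label{Uhl}
\Tr\left(\Phi^*(v)^*G^u\Phi^*(v)G^{1-u}\right)\le\Tr\left(v^*\Phi(G)^uv\Phi(G)^{1-u}\right).
\ee

\begin{Lem}\label{L-K}
Let $2\hb=1$, and let sums over the $d$ components be understood.

\noindent
(a) One has
$$
\cK(G,J)=\sup_{v\text{ bounded}}\left(2\Real\Tr(v^*J)-\Tr(v^*[G]v)\right),
$$
and each term in the supremum is continuous in $(G,J)$ for the trace norm. The function $\cK$ is jointly convex, homogeneous of degree $1$, subadditive, and nonincreasing in $G$.

\noindent
(b) One has $\cK(\Phi G,\Phi J)\le\cK(G,J)$ if $\Phi$ is a channel, or if $\Phi X=\Om X\Om$ with $0\le\Om\le I$.

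\noindent
(c) If $\cK(G,J)<\infty$, then $J=wG^{1/2}+G^{1/2}w'$ with $\|w\|_2^2+\|w'\|_2^2\le\cK(G,J)$.
\end{Lem}

\begin{proof}
In an eigenbasis of $G$, one has $\Tr(v^*[G]v)=\sum\Theta(g_i,g_l)|v_{il}|^2$. Optimizing over the matrices $v$ with finitely many nonzero entries gives the formula in (a). Continuity follows from H\"older's inequality, since $G\mapsto G^u$ is continuous from the trace norm to the Schatten norm of exponent $1/u$. Convexity follows from Lieb's theorem, and homogeneity from \eqref{DefK}. Together they give subadditivity, and hence monotonicity in $G$ because $\cK(G',0)=0$.

For a channel, (b) follows from (a) and \eqref{Uhl}. The second case reduces to the first by means of the channel $X\mapsto\Om X\Om\oplus\Om'X\Om'$, with $\Om':=(I-\Om^2)^{1/2}$.

For (c), take
$$
w_{il}:=\frac{\sqrt{g_l}}{g_i+g_l}J_{il}\,,\qquad w'_{il}:=\frac{\sqrt{g_i}}{g_i+g_l}J_{il}\,,
$$
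with the value $0$ if $g_i=g_l=0$, and observe that $\Theta(g_i,g_l)\le g_i+g_l$.
\end{proof}

\end{document}
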